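\documentclass{llncs}

\usepackage{amsmath,amssymb}

\title{Unbordered Factors of the Thue-Morse Sequence, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The lengths of the unbordered factors of the Thue-Morse sequence were
determined in 2012 by a machine computation with automata. We give a
short, self-contained proof of this characterization that needs no
computer. It consists of one lemma on borders, a table with four rows,
and an induction on binary digits. The same table also counts the
unbordered factors of each length.
\end{abstract}

\section{Introduction}

Let $\mu$ be the morphism defined by $\mu(0)=01$ and $\mu(1)=10$. The
{\it Thue-Morse sequence}
$$ {\bf t} = 0110100110010110\cdots $$
is the infinite word that starts with $0$ and satisfies
$\mu({\bf t})={\bf t}$. A {\it factor} of $\bf t$ is a finite word made of
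consecutive letters of $\bf t$.

A {\it border} of a word $w$ is a nonempty word, shorter than $w$, that is
both a prefix and a suffix of $w$. For example, {\tt on} is a border of
{\tt onion}. A word with no border is {\it unbordered}. (Allowing only
borders of length at most $|w|/2$ gives the same unbordered words, because
the two copies of a shortest border cannot overlap.)

For which $n$ does $\bf t$ have an unbordered factor of length $n$? This
question of Currie and Saari \cite{CS} was answered by Henshall and Shallit
\cite{HS}. They wrote the property as a first-order formula and had a
program convert it into an automaton, passing through automata with
thousands of states. Go\v{c}, Mousavi, and Shallit \cite{GMS} went on to
count the unbordered factors, using computer-generated matrices of
dimension $23$. Today the automaton for the lengths can be obtained from a
few commands to the prover {\tt Walnut} \cite{Mousavi,Shallit}, but the
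work is still done inside the machine. We know of no earlier proof of the
full characterization that avoids a computer.

Here we give such a proof. The only property of $\bf t$ it uses is the
equation $\mu({\bf t})={\bf t}$.

We write $(n)_2$ for the binary representation of $n$, {\it most\/}
significant digit first and without leading zeros. The reversal of a word
$x$ is $x^R$, and its complement, obtained by exchanging $0$ and $1$, is
$\overline{x}$. Finally, $u\cdots v$ stands for a word with prefix $u$ and
suffix $v$, where $u$ and $v$ are allowed to overlap.

\section{The reduction step}

Call a border {\it long} if it has length at least $2$. It is the absence
of long borders, rather than of all borders, that behaves well under $\mu$.

Let $x$ be a binary word with $|x|\geq 3$. The four {\it children} of $x$
are the words obtained from $\mu(x)$ by deleting its first letter, its last
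letter, both, or neither. The word $\mu(x)$ is a concatenation of $|x|$
{\it blocks}, each equal to $01$ or $10$, and a child keeps at least one
letter of every block.

\begin{lemma}\label{reduce}
Let $w$ be a child of $x$. Then $w$ has a long border if and only if $x$
has a long border or $w$ has a border of length $2$ or $3$.
\end{lemma}

\begin{proof}
If $v$ is a long border of $x$, make the same deletions in $\mu(v)$ as were
made in $\mu(x)$. The result is a border of $w$ of length at least
$2|v|-2\geq 2$. This proves the ``if'' direction.

Conversely, let $u$ be the shortest long border of $w$, and suppose
$|u|\geq 4$. Then $u$ contains $00$ or $11$. Otherwise its letters would
alternate, and removing the last two would leave a shorter long border
of $w$.

In $\mu(x)$, the words $00$ and $11$ occur only across the boundary between
two blocks. So the prefix $u$ and the suffix $u$ of $w$ are cut into blocks
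in the same way. Hence, for some $l$ with $2\leq l<|x|$, the former meets
exactly the first $l$ blocks and the latter meets exactly the last $l$
blocks. A block is determined by one of its letters together with the
position of that letter in the block. So the first $l$ blocks equal the
last $l$ blocks, and $x$ has a border of length $l$.
\qed
\end{proof}

\section{Borders}

Currie and Saari \cite{CS} proved by hand that $\bf t$ has an unbordered
factor of every length $n\not\equiv 1 \pmod 6$, and theirs is the closest
earlier argument. As we recall it, their induction also applies $\mu$,
deletes end letters, prescribes short prefixes and suffixes, and makes use
of factors whose only border is a single letter. We claim no novelty for
these ideas, nor for the standard use of $00$ and $11$ to locate blocks.
What we add is a classification of {\it all\/} factors without long borders
into four types. It gives recurrences that are equivalences, and so it
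settles nonexistence along with existence.

\begin{theorem}[\cite{HS}]\label{main}
The sequence $\bf t$ has an unbordered factor of length $n$ if and only if
$(n)_2\notin 1(01^*0)^*10^*1$.
\end{theorem}

\begin{proof}
For $n\leq 2$ the prefix of $\bf t$ of length $n$ is unbordered, and $(n)_2$
is too short to match the expression. We treat $n\geq 3$ in four stages.

\medskip
\noindent{\bf Stage 1: four types.}
Suppose a binary word of length at least $3$ has no long border. Its prefix
and suffix of length $2$ are then different, which leaves twelve
possibilities. We group them into four {\it types}, each closed under
reversal and complement:
$$
\begin{array}{l@{\qquad}l@{\quad}l@{\quad}l@{\quad}l}
A: & 00\cdots01, & 11\cdots10, & 10\cdots00, & 01\cdots11;\\
B: & 00\cdots10, & 11\cdots01, & 01\cdots00, & 10\cdots11;\\
C: & 01\cdots10, & 10\cdots01; \\
D: & 00\cdots11, & 11\cdots00.
\end{array}
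$$
A word with a long border has no type. Comparing first and last letters, we
see that the unbordered words of length at least $3$ are exactly those of
types $A$ and $D$.

By Lemma~\ref{reduce}, a child of $x$ has a type if and only if $x$ has a
type and the child has no border of length $2$ or $3$. The first two and
last two letters of $x$ determine the first three and last three letters of
each child, so the outcome can be read off directly. In the following table,
$\times$ marks a child with a border of length $2$ or $3$.

\begin{center}
\small
\setlength{\tabcolsep}{2pt}
\renewcommand{\arraystretch}{1.25}
\newcommand{\gap}{{\cdots}}
\begin{tabular}{|cc|c||cc|cc|cc|cc|}
\hline
\multicolumn{2}{|c|}{} & &
\multicolumn{8}{c|}{end letters deleted from $\mu(x)$}\\
\multicolumn{2}{|c|}{$x$} & $\mu(x)$ &
\multicolumn{2}{c|}{both} & \multicolumn{2}{c|}{last} &
\multicolumn{2}{c|}{first} & \multicolumn{2}{c|}{neither}\\
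\hline
$A$ & $00\gap01$ & $0101\gap0110$ &
 $101\gap011$ & $B$ & $010\gap011$ & $A$ &
 $101\gap110$ & $\times$ & $010\gap110$ & $C$\\
$B$ & $00\gap10$ & $0101\gap1001$ &
 $101\gap100$ & $A$ & $010\gap100$ & $B$ &
 $101\gap001$ & $C$ & $010\gap001$ & $\times$\\
$C$ & $01\gap10$ & $0110\gap1001$ &
 $110\gap100$ & $D$ & $011\gap100$ & $B$ &
 $110\gap001$ & $B$ & $011\gap001$ & $\times$\\
$D$ & $00\gap11$ & $0101\gap1010$ &
 $101\gap101$ & $\times$ & $010\gap101$ & $\times$ &
 $101\gap010$ & $\times$ & $010\gap010$ & $\times$\\
\hline
\end{tabular}
\end{center}

One row per type is enough, since $\mu(\overline{x})=\overline{\mu(x)}$ and
$\mu(x^R)=\overline{\mu(x)^R}$. Thus complementing $x$ leaves the four
outcomes unchanged, and reversing $x$ only exchanges the outcomes in the
columns ``last'' and ``first''.

\medskip
\noindent{\bf Stage 2: recurrences.}
Define the {\it size} of a word to be its length minus $2$. If $x$ has size
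$j\geq 1$, then its children, in the order of the table, have sizes $2j$,
$2j+1$, $2j+1$, and $2j+2$. From now on, $A$ also denotes the set of sizes
of the factors of $\bf t$ of type $A$, and likewise for $B$, $C$, and $D$.

Since $\mu({\bf t})={\bf t}$, the children of a factor of $\bf t$ are
factors of $\bf t$. Conversely, a factor that meets at least three blocks of
$\mu({\bf t})$ is a child of a factor. Any other factor of size at least $2$
consists of two whole blocks, and so has size $2$ and either type $C$ or no
type. The table therefore gives, for all $j\geq 1$,
\begin{align}
2j\in A &\iff j\in B, & 2j+1\in A &\iff j\in A, \label{eqA}\\
2j\in B &\iff j\in A, & 2j+1\in B &\iff j\in B\cup C, \label{eqB}\\
2j+2\in C &\iff j\in A, & 2j+1\in C &\iff j\in B, \label{eqC}\\
2j\in D &\iff j\in C, & 2j+1\notin D&. \label{eqD}
\end{align}

\medskip
\noindent{\bf Stage 3: solving the recurrences.}
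Let $L=1(01^*0)^*$ and $M=L01^*$, so that
$$ L=\{1\}\cup M0 \qquad\text{and}\qquad M=L0\cup M1 .$$
By induction on length, these equations show that words in $L$ represent
integers $\equiv 1 \pmod 3$ and words in $M$ represent integers
$\equiv 2\pmod 3$. We claim that for every $k\geq 1$,
\begin{itemize}
\item[(a)] $k\notin A$ if and only if $(k)_2\in M$;
\item[(b)] $k\notin B$ if and only if $(k)_2\in L$;
\item[(c)] $k\in B\cup C$.
\end{itemize}

The factors $011$ and $010$ show that $1\in A$ and $1\in C$. No word of
length $3$ fits a pattern of type $B$, so $1\notin B$. This proves the claim
for $k=1$.

Now let $k\geq 2$ and assume the claim for all smaller positive integers.
Put $j=\lfloor k/2\rfloor$ and $z=(j)_2$. We apply (\ref{eqA}) and
(\ref{eqB}).

If $k=2j+1$, then
$$ k\notin A \iff j\notin A \iff z\in M \iff z1\in M, $$
which is (a). Also $j\in B\cup C$, so $k\in B$. Since $z1\notin L$, this
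gives (b) and (c).

If $k=2j$, then
\begin{align*}
k\notin A &\iff j\notin B \iff z\in L \iff z0\in M,\\
k\notin B &\iff j\notin A \iff z\in M \iff z0\in L,
\end{align*}
which are (a) and (b). For (c), suppose $k\notin B$. Then $z\in M$, so
$j\equiv 2\pmod 3$. Hence $j-1\geq 1$ and $(j-1)_2\notin M$. So $j-1\in A$
by (a), and $k=2(j-1)+2\in C$ by (\ref{eqC}). The claim is proved.

\medskip
\noindent{\bf Stage 4: from sizes to lengths.}
Let $n=k+2$ with $k\geq 1$. There is an unbordered factor of length $n$
exactly when $k\in A\cup D$.

If $k=2j$, then $j\in B\cup C$ by (c), so $k\in A\cup D$ by (\ref{eqA}) and
(\ref{eqD}). This agrees with the theorem, because $(n)_2$ ends in $0$.

If $k$ is odd, then $k\notin D$. By (a), there is no unbordered factor of
length $n$ exactly when $(k)_2=z01^i$ for some $z\in L$ and $i\geq 1$.
Adding $2$ turns $z01^i$ into $z10^{i-1}1$. So this happens exactly when
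$(n)_2\in L10^*1=1(01^*0)^*10^*1$.
\qed
\end{proof}

\begin{remark}
The proof explains the shape of the regular expression. Read $(k)_2$ from
left to right. After the leading $1$, type $A$ is present and type $B$ is
missing. Each $0$ exchanges the status of $A$ and $B$. Each $1$ leaves the
status of $A$ alone and makes $B$ present. Once both types are present, they
stay so. For example, $n=31$ gives $(k)_2=11101$, and both types are present
from the second digit on. Hence $31$ is the length of an unbordered factor,
although $31\equiv 1\pmod 6$.
\end{remark}

\section{Additional results}

Let $f(n)$ be the number of distinct unbordered factors of $\bf t$ of length
$n$. Recurrences for $f$ were proved by machine in \cite{GMS}. Our table
gives another way to compute it. Let $a(k)$, $b(k)$, and $c(k)$ count the
distinct factors of size $k$ and of types $A$, $B$, and $C$, respectively.

\begin{theorem}
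We have $a(1)=4$, $b(1)=0$, $c(1)=c(2)=2$, and, for $j\geq 1$,
\begin{align*}
a(2j)&=b(j), & a(2j+1)&=a(j),\\
b(2j)&=a(j), & b(2j+1)&=b(j)+2c(j),\\
c(2j+2)&=a(j), & c(2j+1)&=b(j),\\
f(2j+2)&=b(j)+c(j), & f(2j+3)&=a(j).
\end{align*}
\end{theorem}

\begin{proof}
The initial values count the words $001$, $110$, $100$, $011$ of type $A$
and the words $010$, $101$, $0110$, $1001$ of type $C$. All of them occur in
the prefix $01101001$ of $\bf t$.

A child that has a type has length at least $4$ and no long border, so it
contains $00$ or $11$. This fixes its division into blocks, and therefore
determines both $x$ and the deletions made in $\mu(x)$. So in Stage 2 no
factor is produced twice, and the formulas follow by counting entries of the
table. For $f$, we count the entries of types $A$ and $D$, recalling that
sizes $2j$ and $2j+1$ correspond to lengths $2j+2$ and $2j+3$.
\qed
\end{proof}

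For $n=4,5,\ldots,13$ this gives $f(n)=2,4,6,0,4,4,4,4,12,0$, in agreement
with the values in \cite{GMS}.

\section{Open problems}

The lengths of the unbordered factors of the Rudin-Shapiro and paperfolding
sequences were also found by machine in \cite{HS}. We have not treated these
sequences. Do their factors have a classification small enough to check by
hand?

Can the method describe the lengths of the unbordered factors of the
sequence of base-$q$ digit sums modulo $m$, for all $q$ and $m$ at once?

\end{document}
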